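\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[The $L^p$-resolvent of the Laplacian on forms]
{A short proof of the parabolic bound for the $L^p$-spectrum of the
Laplacian on forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of a theorem of Charalambous and Lu,
which confines the $L^p$-spectrum of the Laplacian on $k$-forms to a parabolic
region determined by the volume growth of the manifold. We combine an energy
identity for the resolvent with H\"older's inequality, using a weight built
from the form to be estimated. The proof needs no Gaussian estimates, no wave
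equation and no interpolation.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $M$ be a complete connected Riemannian manifold of dimension $n$, and let
$\Delta=d\delta+\delta d$ act on complex-valued $k$-forms. When the
Weitzenb\"ock tensor $\mathcal W_k=\Delta-\nabla^*\nabla$ is bounded below, the
heat semigroup determines a realization $\Delta_p$ of $\Delta$ on
$L^p=L^p(\Lambda^k(M))$ for each $1\le p\le\infty$. We study the location of
its spectrum.

The answer involves the \emph{exponential rate of volume growth} $\gamma$ of
$M$. This is the infimum of the numbers $a\ge0$ for which there is a constant
$C$ such that
\begin{equation}\label{growth}
\vol(B_x(r))\le C\,\vol(B_x(1))\,e^{ar}
\qquad\text{for all } x\in M,\ r\ge1 .
\end{equation}
If the Ricci curvature is bounded below, then $\gamma<\infty$ by volume
comparison. If moreover $\gamma=0$, the spectrum does not depend on $p$. This
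was shown by Sturm \cite{St} for functions, following the Euclidean result of
Hempel and Voigt \cite{HV}, and by Charalambous \cite{Ch} for forms with
$\mathcal W_k$ bounded below. On hyperbolic space, in contrast, the spectrum
fills a parabolic region when $p\ne2$ \cite{DST}. Taylor \cite{Ta} obtained a
parabolic enclosure of the spectrum on manifolds of bounded geometry, and
Charalambous and Lu then proved the following result
\cite[Theorem 1.1]{CL}.

\begin{thm}\label{main}
Suppose that the Ricci curvature of $M$ and the tensor $\mathcal W_k$ are
bounded below. Let $\lambda_1$ be the bottom of the $L^2$-spectrum of $\Delta$
on $k$-forms, let $c\le\lambda_1$, and put $H=\Delta-c$. If $1\le p\le\infty$
and $z\in\mathbb C$ satisfy
\[
|\im z|>\gamma\left|\frac1p-\frac12\right|,
\]
then $(H-z^2)^{-1}$ is bounded on $L^p$, and $c+z^2$ belongs to the resolvent
set of $\Delta_p$.
\end{thm}

The only proof that we know in this generality is the one in \cite{CL}. It
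starts from Gaussian bounds for the heat kernel and derives weighted integral
estimates for the kernels of powers of the resolvent. It then establishes the
finite propagation speed of $\cos(t\sqrt H)$, settles the case $p=1$ by a
decomposition into annuli, and reaches the other exponents by Stein
interpolation.

Our goal is to replace these steps with two elementary lemmas. Lemma~\ref{maj}
shows that $|e^{-\Delta}f|^p$ lies below an integrable function $F$ whose
logarithm has Lipschitz constant as close to $\gamma$ as we wish.
Lemma~\ref{wt} shows that $(H-z^2)^{-1}$ is bounded on weighted $L^2$ whenever
the logarithm of the weight has Lipschitz constant less than $|\im z|$. For
$p<2$ the weight $F^{-(1/p-1/2)}$ therefore qualifies under the hypothesis of
the theorem, and H\"older's inequality gives the $L^p$ bound. The analytic
results that we quote are the domination of the heat semigroup, which is
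already used to define $\Delta_p$, and the Li--Yau Harnack inequality for
functions at unit scale.

The ideas behind both lemmas have a long history. Conjugation by exponential
weights is due to Combes and Thomas \cite{CT} and Agmon \cite{Ag}. Together
with the splitting off of a smoothing factor, it is the standard route to the
$p$-independence of spectra \cite{HV,St,Ch,KV}, where weights of arbitrarily
small exponential rate suffice. Here we need the full rate $|\im z|$, for every
$c\le\lambda_1$. We get it by giving the weight an oscillating phase, as in
radiation estimates for the Helmholtz equation \cite{IS}, and by dividing the
energy identity by $z$, as in \cite{BH}. See \cite{It} for the same rate in
Euclidean decay estimates at complex energies. Passing from weighted $L^2$ to
$L^p$ with a weight that depends on $f$ is the idea of Rubio de Francia's
extrapolation theorem \cite{RdF}. Our contribution is to adapt these devices so
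that they give Theorem~\ref{main} directly.

The two lemmas are proved in Sections \ref{S2} and \ref{S3}, and the theorem in
Section~\ref{S4}.

\section{Heat semigroup estimates}\label{S2}

We assume from now on that ${\rm Ric}\ge-K_1$ and $\mathcal W_k\ge-K_2$, with
$K_1,K_2\ge0$. We write $V(x)=\vol(B_x(1))$, and we take the pairing
$(u,v)=\int_M\langle u,v\rangle$ to be linear in $u$. The letter $C$ denotes
positive constants, which are independent of the forms and points under
consideration.

Let $h(t,x,y)$ be the heat kernel on functions. It is positive and symmetric,
and $\int_M h(t,x,y)\,dy\le1$ \cite{Gr}. We use two classical facts.

\smallskip
\noindent\emph{Domination} (\cite{HSU}, \cite[Chapter VII]{Gu}). For
$f\in L^2$, $t>0$ and almost every $x$,
\begin{equation}\label{dom}
|e^{-t\Delta}f(x)|\le e^{K_2t}\int_M h(t,x,\xi)\,|f(\xi)|\,d\xi .
\end{equation}

\noindent\emph{Harnack inequality} (\cite[Theorem 2.2]{LY},
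\cite[Section 5.3]{Da}). There is a constant $C=C(n,K_1)$ such that every
positive solution $U$ of the heat equation on $(0,\infty)\times M$ satisfies
$U(1,x)\le C\,U(2,y)$ whenever $d(x,y)\le1$. In particular,
\begin{equation}\label{har}
h(1,x,\xi)\le C\,h(2,y,\xi)\qquad\text{for } d(x,y)\le1,\ \xi\in M .
\end{equation}

By \eqref{dom}, $e^{-t\Delta}$ extends to $L^p$ with norm at most $e^{K_2t}$.
For $p<\infty$ the extension is a strongly continuous semigroup, and
$-\Delta_p$ is its generator. For $2<p\le\infty$ the operator $\Delta_p$ is the
adjoint of $\Delta_{p^*}$, where $1/p+1/p^*=1$. When $p=\infty$ this is the
definition.

\begin{lem}\label{maj}
Let $1\le p<\infty$ and $a>\gamma$. For every nonzero $f\in L^p\cap L^2$ there
is a function $F\colon M\to(0,\infty)$ such that $\log F$ is $a$-Lipschitz and
\[
\int_M F\le C\|f\|_p^p,
\qquad\qquad
|e^{-\Delta}f|^p\le CF\quad\text{almost everywhere}.
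\]
\end{lem}

\begin{proof}
Define
\[
G(y)=\int_M h(2,y,\xi)\,|f(\xi)|^p\,d\xi,
\qquad
F(x)=\int_M e^{-a\,d(x,y)}\,\frac{G(y)}{V(y)}\,dy .
\]
Then $G>0$ and $\int_M G\le\|f\|_p^p$. Since \eqref{growth} holds with an
exponent smaller than $a$,
\[
\int_M e^{-a\,d(x,y)}\,dx=a\int_0^\infty e^{-ar}\vol(B_y(r))\,dr\le C\,V(y).
\]
Hence $\int_M F\le C\|f\|_p^p$ by Tonelli's theorem. The triangle inequality
gives $F(x)\le e^{a\,d(x,x')}F(x')$ for all $x,x'$. Thus $F$ is finite
everywhere and $\log F$ is $a$-Lipschitz.

For almost every $x$ and all $y\in B_x(1)$, we apply \eqref{dom}, Jensen's
inequality and \eqref{har} to get
\[
|e^{-\Delta}f(x)|^p\le e^{pK_2}\int_M h(1,x,\xi)\,|f(\xi)|^p\,d\xi\le C\,G(y).
\]
For such $y$ we also have $V(y)\le\vol(B_x(2))\le C\,V(x)$ by \eqref{growth}.
Averaging over $y\in B_x(1)$, we obtain
\[
|e^{-\Delta}f(x)|^p\le C\int_{B_x(1)}\frac{G(y)}{V(y)}\,dy\le Ce^{a}F(x).
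\qedhere
\]
\end{proof}

\section{A weighted resolvent estimate}\label{S3}

Let $D=d+\delta$. Since $M$ is complete, the form domain of $\Delta$ is
$\mathcal D=\{u\in L^2\mid Du\in L^2\}$ (see for example \cite{Str}). The form
of $H$ is
\[
Q(u,v)=(Du,Dv)-c\,(u,v),
\]
and the assumption $c\le\lambda_1$ says that $Q(v,v)\ge0$ for all
$v\in\mathcal D$.

For a bounded real Lipschitz function $w$, put
$Xv=dw\wedge v-\iota(\nabla w)v$. By the Leibniz rule, multiplication by
$e^{\zeta w}$ preserves $\mathcal D$ for every $\zeta\in\mathbb C$, and
\begin{equation}\label{leib}
D(e^{\zeta w}v)=e^{\zeta w}(Dv+\zeta Xv),\qquad |Xv|=|\nabla w|\,|v| .
\end{equation}

\begin{lem}\label{wt}
Let $b=|\im z|>0$, and let $\psi\colon M\to\mathbb R$ be $\beta$-Lipschitz with
$\beta<b$. If $g$ and $e^{\psi}g$ belong to $L^2$, then
\[
\|e^{\psi}(H-z^2)^{-1}g\|_2\le\frac{b}{|z|\,(b^2-\beta^2)}\,\|e^{\psi}g\|_2 .
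\]
\end{lem}

\begin{proof}
Changing the sign of $z$ if necessary, we take $\im z=b$. Since
$z^2\notin[0,\infty)$, the form $u=(H-z^2)^{-1}g$ is defined and lies in
$\mathcal D$.

Suppose first that $\psi$ is bounded, and set
\[
w=\psi/b,\qquad v=e^{-izw}u,\qquad \eta=e^{i\bar zw}v .
\]
Note that $|e^{-izw}|=e^{\psi}$, and that $e^{-izw}$ is the complex conjugate
of $e^{i\bar zw}$. We pair the equation $(H-z^2)u=g$ with $\eta$. As
$u=e^{izw}v$, formula \eqref{leib} gives
\[
\begin{split}
(e^{-izw}g,v)&=(Du,D\eta)-(c+z^2)(u,\eta)\\
&=(Dv+izXv,\;Dv+i\bar zXv)-(c+z^2)\|v\|_2^2\\
&=Q(v,v)+2z\im(Dv,Xv)-z^2\big(\|v\|_2^2-\|Xv\|_2^2\big).
\end{split}
\]
The middle term is a real multiple of $z$. It therefore disappears when we
divide by $z$ and take imaginary parts:
\[
-\im\frac{(e^{-izw}g,v)}{z}
=\frac{b}{|z|^2}\,Q(v,v)+b\big(\|v\|_2^2-\|Xv\|_2^2\big)
\ge b\Big(1-\frac{\beta^2}{b^2}\Big)\|v\|_2^2 .
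\]
The left side is at most $|z|^{-1}\|e^{\psi}g\|_2\|v\|_2$, and
$|v|=e^{\psi}|u|$. This is the required estimate.

For unbounded $\psi$, apply the estimate to the $\beta$-Lipschitz functions
$\psi_j=\max(-j,\min(\psi,j))$ and let $j\to\infty$. We use Fatou's lemma on
the left, and dominated convergence on the right, where
$e^{\psi_j}\le1+e^{\psi}$.
\end{proof}

\section{The $L^p$-resolvent set}\label{S4}

We now combine the two lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\lambda=c+z^2$, and let $R=(H-z^2)^{-1}=(\Delta-\lambda)^{-1}$ be the
resolvent on $L^2$. It exists because $\im z\ne0$, which settles the case
$p=2$.

Let $1\le p<2$ and $\theta=1/p-1/2$. By hypothesis we can choose $a>\gamma$
with $a\theta<|\im z|$. Given a nonzero $f\in L^p\cap L^2$, let
$g=e^{-\Delta}f$ and take $F$ from Lemma~\ref{maj}. Since $2/p-2\theta=1$,
\[
\|F^{-\theta}g\|_2^2\le C\int_M F^{2/p-2\theta}=C\int_M F .
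\]
The function $\psi=-\theta\log F$ is $a\theta$-Lipschitz, so Lemma~\ref{wt}
applies to it. Together with H\"older's inequality, this yields
\begin{equation}\label{key}
\begin{split}
\|Re^{-\Delta}f\|_p
&\le\|F^{\theta}\|_{1/\theta}\,\|F^{-\theta}Rg\|_2
\le C\,\|F^{\theta}\|_{1/\theta}\,\|F^{-\theta}g\|_2\\
&\le C\Big(\int_M F\Big)^{\theta+1/2}\le C\|f\|_p .
\end{split}
\end{equation}

To remove the factor $e^{-\Delta}$, we use the spectral theorem in the form
\begin{equation}\label{split}
Rf-e^{t\lambda}Re^{-t\Delta}f=\int_0^te^{s\lambda}e^{-s\Delta}f\,ds,
\qquad t>0 .
\end{equation}
For $t=1$ the right side has $L^p$ norm at most $C\|f\|_p$ by \eqref{dom}.
Hence \eqref{key} gives $\|Rf\|_p\le C\|f\|_p$, and $R$ extends from
$L^p\cap L^2$ to a bounded operator $R_p$ on $L^p$.

By density, $R_p$ commutes with $e^{-t\Delta}$ and satisfies \eqref{split} for
all $f\in L^p$. Divide \eqref{split} by $t$ and let $t\to0$. The right side
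tends to $f$ in $L^p$. It follows that $R_pf\in\Dom(\Delta_p)$ with
$(\Delta_p-\lambda)R_pf=f$ for all $f\in L^p$, and that
$R_p(\Delta_p-\lambda)f=f$ for all $f\in\Dom(\Delta_p)$. Thus
$R_p=(\Delta_p-\lambda)^{-1}$.

Finally, let $2<p\le\infty$. The pair $(p^*,\bar z)$ satisfies the hypothesis
of the theorem, so $\Delta_{p^*}-\bar\lambda$ has a bounded inverse, which
agrees with $R^*$ on $L^{p^*}\cap L^2$. Taking adjoints, $\Delta_p-\lambda$ has
a bounded inverse, which agrees with $R$ on $L^p\cap L^2$.
\end{proof}

\begin{remark}
Lemma~\ref{wt} uses no curvature assumption. In the rest of the proof, the
Ricci bound enters only through \eqref{har} and the finiteness of $\gamma$.
Theorem~\ref{main} therefore holds on every complete connected manifold on
which $\mathcal W_k$ is bounded below, $\gamma<\infty$, and \eqref{har} is
valid.
\end{remark}

\end{document}
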